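\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newtheorem{Conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Counting Quasi-Commuting Families of Quantum Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
In [13] the maximal quasi-commuting families of quantum minors of a $k\times m$ matrix are identified with maximal weakly separated collections. They are counted by the Catalan numbers when $k=2$, and their enumeration for $k>2$ was left open. We show that for every fixed $k$ these families can be counted exactly, and sampled uniformly, in polynomial time. We also determine the logarithm of their number up to a polylogarithmic error. For $k=3$ we give an explicit formula and prove an asymptotic law of Catalan type.

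\section{Introduction}

\noindent
Write $[n]=\{1,\dots,n\}$ and call its elements \emph{labels}. We abbreviate $S\cup\{a\}$ to $Sa$. Throughout, $k\ge2$.

\begin{Def}
Two $k$-subsets $I,J$ of $[n]$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I-J$ and $b,d\in J-I$. The set of maximal collections of pairwise weakly separated $k$-subsets of $[n]$ is denoted $\W(k,n)$. The \emph{boundary sets} are the cyclic intervals $B_i=\{i,\dots,i+k-1\}$, $1\le i\le n$.
\end{Def}

\noindent
Weak separation is the criterion of Leclerc and Zelevinsky [9] for two quantum Pl\"ucker coordinates to commute up to a power of $q$. Scott [13] deduced that the maximal quasi-commuting families of quantum minors in $\mathbb C_q[Mat_{k\times m}]$ are in bijection with $\W(k,k+m)$. The Purity and Transitivity Conjectures of [13] are now theorems [3, 10]. The members of $\W(k,n)$ are also the face label collections of reduced plabic graphs, and the clusters of the Grassmannian that consist of Pl\"ucker coordinates [10].

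Scott asked for a mechanism producing all maximal families, and raised the question of their number. The latter is still listed as open in [7, Remark 7.13.5]. Small values have been found by exhaustive search; the table in [4] reaches $n=12$ for $k=3$. We address two problems.

\begin{Problem}
Compute $|\W(k,n)|$, and produce any one of its members, without generating them all.
\end{Problem}

\begin{Problem}
Determine the growth of $|\W(k,n)|$ for fixed $k$.
\end{Problem}

\noindent
Our starting point is that all maximal collections are shallow.

\begin{Thm}[Depth]
Every member of a collection $\C\in\W(k,n)$ can be carried to a boundary set, through members of $\C$, by at most $k^2\log(kn)$ exchanges of one label.
\end{Thm}

\noindent
This leads to a recursion of Catalan type, formula \eqref{rec} below, with polynomially many unknowns. It settles Problem 1 for every fixed $k$.

\begin{Thm}[Counting]
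The number $|\W(k,n)|$ can be computed in time $n^{O(k^3)}$. There is an ordering of $\W(k,n)$ in which the $r$-th collection can be computed from $r$ within the same time. In particular, for fixed $k$ a uniformly random collection can be generated in expected polynomial time.
\end{Thm}

\begin{Thm}[Growth]
For every $k$ there are constants $\gamma_k$ and $A_k$ such that
\[ \gamma_k^{\,n}\,e^{-A_k\log^3n}\ \le\ |\W(k,n)|\ \le\ \gamma_k^{\,n}\qquad(n\ge k). \]
\end{Thm}

\noindent
By Theorems 2 and 3, each $\gamma_k$ can be computed to within $\varepsilon$ in time polynomial in $1/\varepsilon$. For $k=3$ we can say much more. Put $\Cat(d)=\frac1{d+1}\binom{2d}d$.

\begin{Thm}
For $n\ge3$,
\[ |\W(3,n)|=\sum_\Pi(-1)^{q(\Pi)}\prod_{v=1}^n\Cat(d_v), \]
where $\Pi$ runs over the dissections of a convex $n$-gon by diagonals into triangles and quadrilaterals, $q(\Pi)$ is the number of quadrilaterals, and $d_v$ is the number of diagonals at the vertex $v$.
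\end{Thm}

\noindent
Grouping terms by $q(\Pi)$ gives $70-39+3=34$ for $n=6$ and $574-364+49=259$ for $n=7$, in agreement with the known values.

\begin{Thm}
There is a constant $c>0$ such that $|\W(3,n)|\sim c\,\gamma_3^{\,n}\,n^{-3/2}$.
\end{Thm}

\noindent
We have no closed expression for $c$ or $\gamma_3$. For $k\ge4$ our answer to Problem 2 stops at Theorem 3 and the one-sided estimate of Proposition 4. We have not proved the following.

\begin{Conj}
For every $k\ge4$ there is $c_k>0$ with $|\W(k,n)|\sim c_k\gamma_k^{\,n}n^{-3/2}$.
\end{Conj}

\noindent
Section 2 recalls plabic tilings and proves Theorem 1. A related logarithmic bound, for the treewidth of sparse outerstring graphs, appears in [1]. In Section 3 we cut a tiling along shortest paths to the boundary. This is a standard way to decompose a given planar graph of small depth [5]; here we use it to encode all tilings at once by local rules. Theorems 2 and 3 are proved in Sections 4 and 5. Section 6 proves Theorem 4 from Galashin's correspondence [8] between consecutive values of $k$, and Section 7 proves Theorem 5.

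\section{Plabic Tilings and Proof of Theorem 1}

\noindent
Let $n>k$. Choose generic points $v_1,\dots,v_n$ in convex position, in counterclockwise order, and draw a $k$-set $I$ at $\sum_{i\in I}v_i$. No three $k$-sets are then collinear. The boundary sets are the vertices of a convex polygon $\mathbf P$.

A \emph{white triangle} has vertices $Sa,Sb,Sc$ with $|S|=k-1$. A \emph{black triangle} has vertices $T-a,T-b,T-c$ with $|T|=k+1$. In both cases the vertices are listed counterclockwise exactly when $a,b,c$ are cyclically ordered. A \emph{tiling} of level $k$ is a triangulation of $\mathbf P$ by white and black triangles. A white (black) \emph{clique} of $\C$ consists of all members containing a given $S$ (contained in a given $T$), provided there are at least three.

We use the following results of [10] and [12, Section 11]; see also [3, 8].

\begin{Prop}\label{known}
\begin{enumerate}
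\item[(a)] Every $\C\in\W(k,n)$ has $k(n-k)+1$ members and contains the boundary sets.
\item[(b)] The vertex set of a tiling belongs to $\W(k,n)$. The cliques of any $\C\in\W(k,n)$ are convex polygons that subdivide $\mathbf P$. The tilings with vertex set $\C$ are obtained by triangulating these polygons arbitrarily.
\item[(c)] A tiling is dual to a reduced plabic graph, and the vertices containing a given label are the faces on one side of a strand. In particular these vertices induce a connected subgraph, and the tiling is determined by its coloured planar map with numbered boundary.
\end{enumerate}
\end{Prop}

\noindent
A tiling has fewer than $3kn$ edges. By (c) and the enumeration of planar maps [14],
\begin{equation}\label{exp} |\W(k,n)|\le2^{O(kn)}. \end{equation}

The \emph{standard tiling} $\Sigma(\C)$ is obtained by joining, in each clique, the member $Sa$ or $T-a$ with least $a$ to all other members. In a triangle with $a<b<c$, call the side opposite $Sa$ or $T-a$ the \emph{far side}.

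\begin{lemma}\label{std}
A tiling is standard if and only if no far side is shared by two triangles of the same colour.
\end{lemma}

\begin{proof}
The edges shared by triangles of one colour are the diagonals of cliques. In a standard tiling none is a far side. Conversely, index the members of a clique by the varying label, and suppose some diagonal avoids the least one. Choose such a diagonal $bd$ with the interval $[b,d]$ maximal. One adjacent triangle has third vertex $x\notin[b,d]$. If $x>d$ then $bx$ contradicts maximality. So $x<b$, and $bd$ is a far side.
\end{proof}

\noindent
The \emph{depth} of $I\in\C$ is its distance from the boundary sets in the graph $\Sigma(\C)$.

\begin{proof}[Proof of Theorem 1]
The case $n=k$ is trivial. Let $N_d$ be the number of members of depth at least $d$, and suppose $N_d>0$. If a label occurs in such a member, Proposition \ref{known}(c) joins that member to a boundary set through sets containing the label. So the label occurs in a member of depth exactly $d$. Hence the members of depth at least $d$ involve only $m\le k(N_d-N_{d+1})$ labels. They are pairwise weakly separated, so
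\[ N_d\le k(m-k)+1\le k^2(N_d-N_{d+1}). \]
Thus $N_d\le kn(1-k^{-2})^d$, and no depth exceeds $h:=\lfloor k^2\log(kn)\rfloor$.
\end{proof}

\section{Cutting a Tiling Open}

\noindent
The \emph{parent} of a non-boundary set $I\in\C$ is its lexicographically least neighbour of smaller depth in $\Sigma(\C)$. The edges to parents form a forest rooted at the boundary sets. Give each directed edge the colour of the triangle on its left. A directed boundary edge with no triangle on its left receives the colour opposite to that of its reverse.

The next definitions describe this structure without reference to $\C$. An \emph{edge} is a pair of $k$-sets differing by one exchange. A \emph{colouring} of an edge assigns white or black to each of its two directions.

\begin{Def}
A \emph{stem} is a sequence $s=(I_0,\dots,I_d)$ of distinct $k$-subsets of $[n]$ joined by coloured edges, where $d\le h$ and the \emph{root} $I_0$ is a boundary set. Put $|s|=d$ and $\tp(s)=I_d$. For $d>0$ let $s^-$ be the stem obtained by deleting $I_d$.

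A \emph{chord} is a pair of stems $(s,s')$ with roots $B_i,B_j$, where $i\le j$, together with a coloured edge joining their tops. It is a \emph{step} in two cases:
\begin{itemize}
\item one stem is obtained from the other by deleting the top, and the edge is coloured as in the longer stem;
\item $s=(B_i)$ and $s'=(B_{i+1})$ with $i<n$, and the edge has two different colours.
\end{itemize}
A \emph{closing chord} is a chord $((B_1),(B_n))$ with two different colours.
\end{Def}

\noindent
Put $\Gamma(i,j)=\{a: i+k\le a\le j-1\}$. For a chord $c$ with roots $B_i,B_j$ write $\Gamma(c)=\Gamma(i,j)$.

\begin{Def}
A \emph{cell} consists of stems $s,s',s''$ with roots $B_i,B_l,B_j$, where $i\le l\le j$, and chords $c_1=(s,s')$, $c_2=(s',s'')$, $c=(s,s'')$, subject to the following conditions. We call $c$ the \emph{long} chord.
\begin{enumerate}
\item[(C1)] The tops of $s,s',s''$ form a counterclockwise white or black triangle. Its counterclockwise edges have the colour of the triangle, and its far side has two different colours.
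\item[(C2)] If $x,y$ are two of the stems then $|x|\le|y|+1$. If equality holds then $\tp(x^-)\le\tp(y)$ lexicographically.
\item[(C3)] All sets in the three stems are pairwise weakly separated. No $(k-1)$-set lies in four members of one stem.
\item[(C4)] A label of $s''$ in $\Gamma(i,l)$ occurs in $s$ or $s'$. A label of $s$ in $\Gamma(l,j)$ occurs in $s'$ or $s''$. A label of $s'$ outside $\Gamma(i,j)$ occurs in $s$ or $s''$.
\end{enumerate}
A \emph{piece} on a chord $c$ is defined recursively. A step carries the empty piece. A cell with long chord $c$, together with pieces on $c_1$ and $c_2$, is a piece on $c$.
\end{Def}

\noindent
Thus a piece is a triangulated polygon whose vertices carry stems $s_0,\dots,s_N$, with each $(s_p,s_{p+1})$ a step.

Given $\C$, attach to each member the stem formed by its ancestors. Cut $\Sigma(\C)$ along the forest. The result is a triangulated polygon without interior vertices. Read its vertices counterclockwise, starting just after the side $B_nB_1$. This gives stems $s_0=(B_1),\dots,s_N=(B_n)$, and consecutive ones form steps.

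\begin{lemma}\label{sep}
Let $c=(s_p,s_r)$, $p<r$, be a side or diagonal of this polygon. Let $U$ consist of the members of the stems $s_q$ with $p\le q\le r$. Let $U'$ consist of the members of those with $q\le p$ or $q\ge r$. Every label of $U$ outside $\Gamma(c)$, and every label of $U'$ in $\Gamma(c)$, occurs in $s_p$ or $s_r$.
\end{lemma}

\begin{proof}
The positions $q$ at which $s_q$ contains a given set form an interval. So every member of $U\cap U'$ lies in $s_p$ or $s_r$. Every edge of $\Sigma(\C)$ has both ends in $U$ or both in $U'$. By Proposition \ref{known}(c), a label occurring in both $U$ and $U'$ therefore occurs in $s_p$ or $s_r$. If $B_i,B_j$ are the roots of $c$, then $U$ contains $B_l$ for $i\le l\le j$, and $U'$ contains $B_l$ for $l\le i$ and for $l\ge j$. Hence every label in $\Gamma(c)$ occurs in $U$, and every other label occurs in $U'$.
\end{proof}

\begin{Prop}\label{bij}
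Cutting along the forest is a bijection from $\W(k,n)$ to the set of pieces on closing chords.
\end{Prop}

\begin{proof}
First we check that the triangles of the cut tiling are cells. Condition (C1) follows from Lemma \ref{std}, (C2) from the definition of parents, and (C4) from Lemma \ref{sep}. A clique has diameter at most two in $\Sigma(\C)$, so it contains at most three members of a stem. This gives (C3). Clearly the piece determines $\C$.

Now take any piece on a closing chord and draw its triangles in the plane. Its sequence of steps passes once through each $(B_i,B_{i+1})$, $i<n$. The remaining steps form closed walks in the trees of stems with a fixed root, so each occurs as often as its reverse. The oriented boundaries of the triangles therefore sum to $\partial\mathbf P$. All triangles are counterclockwise. Comparing winding numbers, we see that they cover $\mathbf P$, lie in $\mathbf P$, and have disjoint interiors. No three $k$-sets are collinear, so they form a tiling. Let $\C\in\W(k,n)$ be its vertex set.

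A directed edge occurs counterclockwise in at most one triangle. Suppose the edge is interior to $\mathbf P$. If it is a diagonal of the piece, its reverse occurs in the adjacent cell. If it is a step, the reverse step occurs in some cell. In both cases the two triangles on the edge assign it the same colouring, and assign its ends the same stems. So the tiling is standard, by (C1) and Lemma \ref{std}. Going around a vertex $I$ shows that it carries a single stem $s(I)$. In particular $s(B_i)=(B_i)$.

If $|s(I)|>0$, the walk must use the step between $s(I)^-$ and $s(I)$. Thus $I$ has a neighbour with stem $s(I)^-$, and $|s(I)|$ is at least the depth of $I$. By (C2) it equals the depth, and that neighbour is the parent. So the stems are those of $\C$, and the interior steps are exactly the two directions of the forest edges. The piece is therefore $\Sigma(\C)$ cut open.
\end{proof}

\section{Proof of Theorem 2}

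\noindent
There are too many chords to use Proposition \ref{bij} directly, so we group them. Two chords, or two cells, are \emph{equivalent} if one is carried to the other by an order-preserving bijection between their sets of labels which fixes every label of the roots. Such a bijection preserves the position of each label relative to a non-empty $\Gamma(i,j)$, because it fixes $i+k-1$ and $j$. Hence it preserves (C1)--(C4).

\begin{lemma}\label{few}
There are $n^{O(k^3)}$ classes of cells, and they can be listed in time $n^{O(k^3)}$.
\end{lemma}

\begin{proof}
A cell has $m\le3(k+h)$ labels. Renumber them by $[m]$ in order. The class is determined by the result and by $i,l,j$. By (C3) all its sets lie in some member of $\W(k,m)$. By \eqref{exp} there are $2^{O(km)}$ choices for this collection and for the three subsets of it that make up the stems. By (C3) again, a member of a stem differs by one exchange from at most $2k$ other members. So each stem can be ordered in at most $(h+1)(2k)^h$ ways. There are at most $4^{3h+3}$ colourings. The total is $n^32^{O(kh)}=n^{O(k^3)}$.

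To list the classes, build the renumbered triples of sequences satisfying (C3) one set at a time, inserting new labels in all possible positions. The same bound holds at every stage. For each triple, colouring and choice of roots, check whether the remaining labels fit between those of the roots. If so, choose a representative and test (C1), (C2) and (C4).
\end{proof}

\noindent
Let $Z_f(c)$ be the number of pieces on $c$ with $f$ cells.

\begin{lemma}\label{inv}
If $c$ and $c'$ are equivalent by a bijection fixing the labels of $c$ in $\Gamma(c)$, then $Z_f(c)=Z_f(c')$.
\end{lemma}

\begin{proof}
By induction and the last clause of (C4), every label of a piece on $c$ occurs in $c$ or lies in $\Gamma(c)$. Extend the bijection by the identity on $\Gamma(c)$. It remains order-preserving. If the roots of $c$ are $B_i,B_j$, it fixes $B_l\subset B_i\cup\Gamma(i,j)\cup B_j$ pointwise for $i\le l\le j$. So it carries steps to steps and cells to cells, as does its inverse.
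\end{proof}

\noindent
A \emph{placement} of $c$ is a chord obtained by moving its labels in $\Gamma(c)$ to arbitrary positions in $\Gamma(c)$, keeping their order. Let $\overline Z_f(c)$ be the sum of $Z_f$ over all placements of $c$. By Lemma \ref{inv} it depends only on the class of $c$.

\begin{Prop}
The number $\overline Z_0(c)$ is $1$ if $c$ is a step and $0$ otherwise. For $f\ge1$,
\begin{equation}\label{rec}
\overline Z_f(c)=\sum_\tau\ \sum_{f_1+f_2=f-1}\overline Z_{f_1}\bigl(c_1(\tau)\bigr)\,\overline Z_{f_2}\bigl(c_2(\tau)\bigr),
\end{equation}
where $\tau$ runs over the classes of cells whose long chord is equivalent to $c$.
\end{Prop}

\begin{proof}
For a step $\Gamma(c)$ is empty, which gives the first statement. For $f\ge1$, the left side is the sum of $Z_{f_1}(c_1)Z_{f_2}(c_2)$ over $f_1+f_2=f-1$ and over all cells whose long chord is a placement of $c$. Consider those in one class $\tau$, with roots $B_i,B_l,B_j$.

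By (C4) their labels outside $\Gamma(i,j)$ occur in the long chord, and so are prescribed by $c$. The labels of $B_l$ are fixed. All others lie in the disjoint intervals $\Gamma(i,l)$ and $\Gamma(l,j)$. Within each interval they may be placed arbitrarily in the given order, independently of the other interval. By (C4) the labels in $\Gamma(i,l)$ all occur in $c_1$, and by Lemma \ref{inv} their positions do not affect $Z_{f_2}(c_2)$. The same holds with the two intervals exchanged. So the sum over the class factors as stated.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We may assume $n>k$. By Euler's formula every tiling has $f=2k(n-k)-n$ triangles. A closing chord is its own only placement. By Proposition \ref{bij}, $|\W(k,n)|$ is the sum of $\overline Z_f$ over the two closing chords. By Lemma \ref{few}, recursion \eqref{rec} computes this with $n^{O(k^3)}$ operations on integers of polynomial length.

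The proof of \eqref{rec} is bijective. Order the pieces counted by $\overline Z_f(c)$ first by $\tau$, then by $f_1$, and then by the ranks of the two smaller pieces. Given a rank, the table of values determines $\tau$, $f_1$ and the two smaller ranks. Construct the smaller pieces recursively, and relabel them as in Lemma \ref{inv} so that they fit the cell.
\end{proof}

\section{Growth and Proof of Theorem 3}

\noindent
Fix $k$ and write $a_n=|\W(k,n)|$. Constants may depend on $k$. For $L\subset[n]$ let $\C|_L$ consist of the members of $\C$ contained in $L$. If $L$ is an interval, a $k$-set inside $L$ is weakly separated from every $k$-set disjoint from $L$.

\begin{proof}[Proof of Theorem 3]
Place two maximal collections on adjacent disjoint intervals and extend their union to a maximal collection. Both can be recovered by restriction, so $a_{n+n'}\ge a_na_{n'}$. By \eqref{exp} and Fekete's lemma, $\gamma_k=\lim a_n^{1/n}$ exists. The function $\delta(n)=n\log\gamma_k-\log a_n$ is non-negative, subadditive and $o(n)$.

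Let $n$ be large and $\C\in\W(k,n)$. Start from the closing chord of its piece, and repeatedly pass to whichever of $c_1,c_2$ has the larger difference of root indices. We reach a chord $c$ with $n/3\le j-i\le2n/3$. Let $X$ be its set of labels, so $|X|=O(\log n)$. Put $L=\Gamma(c)\cup X$ and $L'=([n]-\Gamma(c))\cup X$. Lemma \ref{sep} gives $\C=\C|_L\cup\C|_{L'}$.

Since $|L|+|L'|=n+|X|$, Proposition \ref{known}(a) shows that at most $k|X|$ sets must be added to make the two restrictions maximal on $L$ and $L'$. Thus $\C$ is determined by $\Gamma(c)$, $X$, two maximal collections, and a list of $O(\log n)$ sets to delete. Consequently there is a constant $A>0$ such that, for every large $n$,
\[ \delta(n)\ge\delta(p)+\delta(p')-A\log^2n \]
for some $p,p'\in[n/4,3n/4]$ with $p+p'\ge n$.

We claim that for large $N$ some $m\in[N,4N]$ has $\delta(m)\le2A\log^2m$. Otherwise $\delta(m)\ge\varepsilon m+2A\log^2m$ on that interval for some $\varepsilon>0$. This inequality extends by induction to all $n>4N$, because $4\log^2(n/4)-\log^2n\ge2\log^2n$. That contradicts $\delta(n)=o(n)$.

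Apply the claim with $N=\lfloor n/8\rfloor$. It gives $\delta(n)\le\delta(n-m)+2A\log^2n$ with $\lfloor n/8\rfloor\le m\le n/2$. After $O(\log n)$ repetitions the argument of $\delta$ is bounded. Hence $\delta(n)=O(\log^3n)$.
\end{proof}

\noindent
We shall also need an estimate near the radius of convergence $\rho=1/\gamma_k$. An interval $L\subset[n]$ is \emph{full} for $\C$ if $|L|\ge2k$ and $\C|_L$ is maximal on $L$.

\begin{lemma}\label{full}
If $L$ is full and $J\in\C$ is not contained in $L$, then $J\cap L$ is the union of an initial and a final segment of $L$, either possibly empty. Two full intervals with two common labels are nested.
\end{lemma}

\begin{proof}
Let $L=[a,b]$. The set $E_i$ of its first $i$ and last $k-i$ labels is a boundary set of $L$, so it lies in $\C$. Let $p$ and $q$ be the lengths of the longest initial and final segments of $L$ in $J$. Suppose $J$ contains $u$ with $a+p<u<b-q$. It also contains some $z\notin L$, so $p+q\le k-2$. Both $E_{p+1}$ and $E_{k-q-1}$ contain $a+p$ and $b-q$. They cannot both contain $u$, since $|L|\ge2k$. The labels $a+p,u,b-q,z$ then violate weak separation.

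Suppose $[a,b]$ and $[c,d]$ are full with $a<c<b<d$. Apply the first statement to $[c,d]$ and $J=[a,a+k-2]\cup\{b\}$. It forces $b-1\in J$, which is false.
\end{proof}

\begin{Prop}\label{abel}
Let $M(t)=\sum_{n\ge2k}(n-1)a_nt^n$.
\begin{enumerate}
\item[(a)] For $0<r<\rho$ we have $M(r)\le(1-r/\rho)^{-1/2}$.
\item[(b)] Suppose $M(r)\to\infty$ as $r\uparrow\rho$. Then $M(r\omega)=o(M(r))$ whenever $|\omega|=1$ and $\omega\ne1$.
\end{enumerate}
\end{Prop}

\begin{proof}
The series $M$ counts \emph{pointed} collections, meaning collections with a marked gap $\{g,g+1\}$.

(a) Take three pointed collections. Place the first two on adjacent intervals $L_1,L_2$ and extend to a maximal collection on $L=L_1\cup L_2$. Insert $L$ into the gap of the third and extend again. The result has two marked gaps. By Lemma \ref{full}, $L$ is the least full interval containing both. The largest full interval containing the first gap but not the second is $L_1$ or $L_1\cup\{\min L_2\}$. So the construction is at most two-to-one, and $M^3\le2tM'$ coefficientwise. Hence $-(M^{-2})'\ge1/\rho$ on $(0,\rho)$. Integrate from $r$ to $\rho$.

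(b) The \emph{frame} of a full interval $L$ records the numbers of labels on its left and right, and the members not contained in $L$. The intersection of each such member with $L$ is recorded by the lengths of its two segments. The size of the frame is $n-|L|$. These members are weakly separated from all $k$-subsets of $L$. So a frame can be filled with any maximal collection on at least $2k$ labels, and the result is maximal by its cardinality.

Call a frame of positive size \emph{irreducible} if no full interval lies strictly between $L$ and $[n]$. This does not depend on the filling, since $L'\supset L$ is full exactly when it contains $k(|L'|-|L|)$ members of the frame. Let $R(t)$ count irreducible frames by size. Its linear coefficient is positive. The full intervals containing a gap form a chain, so
\[ M=M_0+RM, \]
where $M_0$ counts the pointed collections whose gap lies in no proper full interval. In particular $R(r)<1$ for $r<\rho$.

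Frames of positive size are counted by $R/(1-R)$. Inserting a full interval into the gap of a pointed collection, and extending, gives a frame of the same size which determines it. So $M\le R/(1-R)$ coefficientwise, and the hypothesis forces $R(\rho)=1$. The linear term shows that $R(\rho\omega)\ne1$. Therefore
\[ |M(r\omega)|\le\frac{M_0(r)}{|1-R(r\omega)|}=\frac{1-R(r)}{|1-R(r\omega)|}\,M(r)=o(M(r)).\qedhere \]
\end{proof}

\section{The case of $\mathbb C_q[\mathbb G_{3,n}]$}

\noindent
From now on $a_n=|\W(3,n)|$. Galashin [8] proved that tilings are precisely the horizontal sections of fine zonotopal tilings of the three-dimensional cyclic zonotope. Each tile meets one level in a white triangle and the next in a black one. We use this in the following form.

\begin{Prop}[{[8]}]\label{gal}
Let $k\le n-2$. A set of triangles $(Sa,Sb,Sc)$ is the set of white triangles of a tiling of level $k$ if and only if the triangles $(Sab,Sbc,Sac)$ are the black triangles of a tiling of level $k+1$.
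\end{Prop}

\begin{proof}[Proof of Theorem 4]
The case $n=3$ is trivial, so let $n\ge4$. An interior vertex of a tiling lies in triangles of both colours, since a clique has no interior vertex. So the triangles of either colour determine the collection.

A member of $\W(2,n)$ is the set of edges of a triangulation $T$ of the $n$-gon, and its black cliques are triangles. If $T$ has $d_v$ diagonals at $v$, the edges at $v$ form a white polygon with $d_v+2$ vertices, degenerate when $d_v=0$. A tiling $\Theta$ of level $2$ is thus $T$ together with a triangulation of each white polygon.

At level $3$ a black clique has three or four members. By Proposition \ref{gal}, the tilings $\Theta$ correspond bijectively to the collections in $\W(3,n)$ with a diagonal chosen in each black quadrilateral. Such a quadrilateral comes from two white triangles of $\Theta$ involving the same four labels. Since $T$ has no crossings, these are $(ab,ac,ad)$ and $(cb,ca,cd)$, where $abc$ and $acd$ are triangles of $T$. In other words, the diagonal $ac$ is the tip of an ear in the white polygons of both $a$ and $c$. Call such a diagonal \emph{free}. Then
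\[ a_n=\sum_\Theta2^{-\#\{\text{free diagonals}\}}=\sum_\Theta\ \sum_{X\subset\{\text{free diagonals}\}}(-\tfrac12)^{|X|}. \]

Two free diagonals never lie in one triangle of $T$, since they would be adjacent ear tips in a polygon with at least four vertices. So erasing $X$ from $T$ gives a dissection $\Pi$ with $|X|$ quadrilaterals. Each $\Pi$ arises from $2^{q(\Pi)}$ pairs $(T,X)$. Given $(T,X)$, cutting off the prescribed ears shows that $X$ consists of free diagonals for exactly $\prod_v\Cat(d_v(\Pi))$ tilings $\Theta$.
\end{proof}

\noindent
We now turn Theorem 4 into an equation for an integral operator. The Catalan numbers are the moments of the probability measure
\[ d\mu=\frac1{2\pi}\sqrt{\frac{4-x}x}\,dx\quad\text{on }[0,4]. \]
Give each vertex $v$ a variable $x_v$, and give $\Pi$ the weight $(-1)^{q(\Pi)}\prod_vx_v^{d_v}$. Fix a root side of the $(m+2)$-gon. Sum the weights of its dissections, and integrate all variables except the two, $x$ and $y$, at the ends of the root side. Call the resulting symmetric polynomial $H_m(x,y)$. Put
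\[ H=\sum_{m\ge1}H_mt^m,\qquad w(t)=\iint H\,d\mu\,d\mu=\sum_{n\ge3}a_nt^{n-2}. \]
Regard kernels as operators on $L^2(\mu)$. Let $D$ be multiplication by $x$, and let $\mathbb J$ be the constant kernel $1$. Removing the face on the root side gives
\begin{equation}\label{op} H=tF^2-t^2F^3,\qquad F=\mathbb J+DHD. \end{equation}
Put $G=tF-t^2F^2$, so that $H=GF$.

Despite the signs, these series have a positivity property. Define Chebyshev polynomials by $U_0=1$, $U_1=s$ and $U_{m+1}=sU_m-U_{m-1}$. A product of them is a non-negative combination of them. The polynomials $p_j(x)=U_{2j}(\sqrt x)$ form an orthonormal basis of $L^2(\mu)$. Call a polynomial in several variables \emph{positive} if it is a non-negative combination of products $\prod_vp_{j_v}(x_v)$. The polynomial $x$ is positive, and positivity is preserved by products and by integration in any variable.

\begin{lemma}\label{pos}
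\begin{enumerate}
\item[(a)] All coefficients of $H$ and $G$ are positive.
\item[(b)] $\sum_{l+m=N}\iint xyH_lH_m\,d\mu\,d\mu\le4a_{N+2}$.
\item[(c)] For $i,j\ge1$ we have $0\le\iint x^iy^jH_m\,d\mu\,d\mu\le2^{i+j-1}a_{m+i+j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset of $[d]$ \emph{sparse} if it has no two consecutive elements. For sparse $E$ put
\[ P_{d,E}(x)=\sum_{X\supset E,\ X\text{ sparse}}(-1)^{|X-E|}x^{d-|X|}. \]
Sparse sets are the matchings of a path with $d+1$ vertices, and $U_m$ is the matching polynomial of a path with $m$ vertices. So for $d\ge1$ we have $P_{d,E}(s^2)=s^{d-1}\prod_iU_{m_i}(s)$, where the $m_i$ are the sizes of the paths left after deleting the vertices covered by $E$. Also $P_{0,\emptyset}=1$. Hence $P_{d,E}$ is positive. By inclusion and exclusion, $x^{d-|X|}=\sum_{E\supset X}P_{d,E}(x)$ for sparse $X$.

Let $T$ be a triangulation with a number $c_e\in[0,1]$ on each diagonal $e$. For a set $X$ of diagonals let $X_v\subset[d_v]$ consist of those at $v$, numbered in angular order. Sum over all $X$ for which every $X_v$ is sparse, and substitute the last identity:
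\begin{align*}
Q(T,c)&:=\sum_X\prod_{e\in X}(-c_e)\prod_vx_v^{d_v-|X_v|}\\
&=\sum_{(E_v)}\ \prod_vP_{d_v,E_v}(x_v)\prod_{e=uv\in E_u\cap E_v}(1-c_e).
\end{align*}
So $Q(T,c)$ is positive, and changing one $c_e$ from $\frac12$ to $0$ at most doubles its integral. When all $c_e=\frac12$, the sum of $Q(T,c)$ over $T$ is the total weight of all dissections.

This proves (a) for $H$. Next, glue a triangle onto the root side $e$ and set $c_e=1$. The terms with $e\notin X$ sum to $DHD$, and those with $e\in X$ sum to $-tF^2$. So the coefficients of $G=t\mathbb J+t(DHD-tF^2)$ are positive.

For (b), glue two polygons along their root sides. The left side becomes the sum of $\int Q(T,c)$ over the triangulations of the $(N+2)$-gon with an oriented diagonal $e$, taken up to rotation, where $c_e=0$ and all other weights are $\frac12$. This is at most $\frac{2(N-1)}{N+2}\cdot2a_{N+2}$.

For (c), glue a triangle onto the root side, and then fans of $i-1$ and $j-1$ triangles at the two ends of that side. Give weight $0$ to the $i+j-1$ new diagonals. They contribute $x^iy^j$ times a product of Catalan numbers, which is at least $1$. Compare with the weights $\frac12$.
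\end{proof}

\section{Proof of Theorem 5}

\noindent
Let $\rho=1/\gamma_3$. By Proposition \ref{abel}(a),
\begin{equation}\label{half} w'(r)=O\bigl((\rho-r)^{-1/2}\bigr)\quad\text{as }r\uparrow\rho, \end{equation}
and so $w(\rho)<\infty$. We work in the space of complex Hilbert--Schmidt operators on $L^2(\mu)$, with the bilinear form $\langle X,Y\rangle=\tr XY$.

Put $K(t)=D^{1/2}HD^{1/2}=\sum_mK_mt^m$. The $K_m$ are real and symmetric. By Lemma \ref{pos}, $\langle K_l,K_m\rangle\ge0$ and $\sum_{l,m}\langle K_l,K_m\rangle\rho^{l+m}\le4w(\rho)$. Hence the series $K(t)$ converges uniformly in norm for $|t|\le\rho$. By \eqref{op} it satisfies
\[ \Psi(t,K):=K-D^{1/2}(tF^2-t^2F^3)D^{1/2}=0,\qquad F=\mathbb J+D^{1/2}KD^{1/2}. \]
Note that $F$, $G$, $H$ and $w$ are continuous polynomial functions of $(t,K)$.

\begin{lemma}\label{fred}
For $|t|\le\rho$, the derivative $\partial_K\Psi(t,K(t))$ is Fredholm of index zero.
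\end{lemma}

\begin{proof}
Let $A=D^{1/2}GD^{1/2}$, a compact operator. We first show that its spectral radius is less than $\frac14$.

Take $t=\rho$ and suppose $A\phi=\kappa\phi$ with $\phi\ne0$ and $\kappa\ge\frac14$. From $H=FG$ we obtain $K=D^{1/2}\mathbb JGD^{1/2}+DKA$. Hence
\[ (1-\kappa x)(K\phi)(x)=b\sqrt x \]
for a constant $b$. The function $\sqrt x/(1-\kappa x)$ is not in $L^2(\mu)$. This holds also for $\kappa=\frac14$, because the density of $\mu$ vanishes only like $\sqrt{4-x}$. So $b=0$ and $K\phi=0$. With $\psi=D^{1/2}\phi$ this reads $F^2(1-\rho F)\psi=0$. Since $F$ is self-adjoint, it follows that $G\psi=0$. Thus $A\phi=0$, a contradiction.

The non-zero eigenvalues of $A$ are those of $GD$. By Lemma \ref{pos}(a), the matrix of $G(\rho)D$ in the basis $(p_j)$ is non-negative. By the Krein--Rutman theorem its spectral radius is zero or an eigenvalue, and so is less than $\frac14$. This matrix dominates that of $G(t)D$ entrywise in absolute value. The bound therefore holds for all $|t|\le\rho$.

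Put $\mathcal L_1X=AXD$ and $\mathcal L_2X=DXA$. Since $\|D\|=4$, both have spectral radius less than $1$. With $\widetilde F=D^{1/2}FD^{1/2}$,
\[ \partial_K\Psi\cdot X=X-\mathcal L_1X-\mathcal L_2X+t^2\widetilde FX\widetilde F. \]
A map $X\mapsto BXB'$ is compact when $B$ and $B'$ are compact. This applies to the last term and to $\mathcal L_1\mathcal L_2$. So $\partial_K\Psi$ is a compact perturbation of the invertible operator $(1-\mathcal L_1)(1-\mathcal L_2)$.
\end{proof}

\noindent
The next step is a standard argument of analytic bifurcation theory [2].

\begin{lemma}\label{puis}
At every $t_0$ with $|t_0|=\rho$, the function $K(t)$ is given by a convergent power series in $(t-t_0)^{1/m}$ for some $m\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{fred} and the Lyapunov--Schmidt reduction, the zero set of $\Psi$ near $(t_0,K(t_0))$ is an analytic subset of a finite-dimensional complex manifold. The points $(t,K(t))$ with $|t|<\rho$ and $t$ near $t_0$ lie on one irreducible component of this germ. The operator $\partial_K\Psi(t,K(t))$ is the identity at $t=0$. By the analytic Fredholm theorem it is invertible outside a discrete subset of the open disc, and there the zero set is locally a curve. So the component is a curve on which $t$ is not constant. Its Puiseux parametrization gives the expansion.
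\end{proof}

\begin{lemma}\label{expo}
The least non-integer exponent in the expansion of $w$ at $\rho$ is $\frac12$.
\end{lemma}

\begin{proof}
Put $u=\rho-t$. By Pringsheim's theorem $w$ has a least non-integer exponent $\beta$, and $\beta\ge\frac12$ by \eqref{half}. So $K$ also has a least non-integer exponent $\alpha\le\beta$. Let $X\ne0$ be the coefficient of $u^\alpha$ in $K$.

We first show that $\alpha=\beta$. The kernels $x^{i-1/2}y^{j-1/2}$ with $i,j\ge1$ span a dense subspace, so one of them pairs non-trivially with $X$. Then $g=\iint x^iy^jH\,d\mu\,d\mu$ has least non-integer exponent $\alpha$. Its derivative of order $m=\lceil\alpha\rceil$ grows like $u^{\alpha-m}$. By Lemma \ref{pos}(c), $w^{(m)}$ grows at least as fast. Hence $\beta\le\alpha$.

Now we use the fact that $-\Psi$ is the gradient in $K$ of
\[ \mathcal S(t,K)=\frac t3\tr F^3-\frac{t^2}4\tr F^4-\frac12\tr K^2. \]
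Evaluate at $K=K(t)$. A dissection of the $n$-gon contributes its integrated weight times $t^{n-2}/n$ once for each triangle, once for each quadrilateral, and negatively once for each diagonal. As in Otter's count of trees [11], faces outnumber diagonals by one. Thus
\[ \sigma(t):=\mathcal S(t,K(t))=\sum_{n\ge3}\frac{a_n}n\,t^{n-2}. \]
Since $(t^2\sigma)'=tw$, the least non-integer exponent of $\sigma$ is $\alpha+1$.

Write $K(t)=P(u)+O(u^\alpha)$ with $P$ a polynomial. The gradient of $\mathcal S$ vanishes at $K(t)$, so $\sigma(t)=\mathcal S(t,P(u))+O(u^{2\alpha})$. Hence $\alpha+1\ge2\alpha$. As $\alpha$ is not an integer, $\alpha<1$.

Let $Y=K(t)-K(\rho)=u^\alpha X+o(u^\alpha)$. Let $b$ be the gradient of $\partial_t\mathcal S$ and $\mathcal H$ the Hessian of $\mathcal S$, both with respect to $K$ and taken at $(\rho,K(\rho))$. We have $\sigma'(t)=\partial_t\mathcal S(t,K(t))$. Its coefficient of $u^\alpha$ is $\langle b,X\rangle$, which is therefore non-zero. Expanding the equation $\Psi=0$ gives
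\[ \mathcal HY=ub+O(u^{2\alpha}). \]
The terms of order $u^\alpha$ show that $\mathcal HX=0$. Pair the equation with $X$ and use the symmetry of $\mathcal H$. We get $u\langle b,X\rangle=O(u^{2\alpha})$, so $\alpha\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem 5]
By Lemma \ref{puis}, $w$ has a convergent Puiseux expansion at every point of its circle of convergence. So it has finitely many singularities there, and it continues to a larger disc slit radially at these points. By Lemma \ref{expo}, its leading singular term at $\rho$ is a non-zero multiple of $(\rho-t)^{1/2}$.

The series $M$ differs from $t^2(tw)'$ by a polynomial, so $M(r)$ grows like $(\rho-r)^{-1/2}$. By Proposition \ref{abel}(b), the least non-integer exponent at every other singularity on the circle exceeds $\frac12$. Singularity analysis [6, Theorem VI.5] now gives $a_n\sim c\,\rho^{-n}n^{-3/2}$ with $c\ne0$. Since $a_n>0$, we have $c>0$.
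\end{proof}

\end{document}
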